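# Small Subsidies for Fair Rent Division with Indivisible Goods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that $n$ agents have divided $n$ rooms and their rent without envy, and must now also share a collection of indivisible goods. We ask how far the rents must move to keep the outcome envy free. With identical rooms and quasilinear utilities this is the well-studied problem of fair division with subsidies. The standard tools for that problem rest on quasilinearity, which rules out soft budgets and income effects.

We show that quasilinearity is not needed. If utilities are continuous and monotone, and no good is worth more than a dollar at the margin, then all the goods can be allocated without envy after lowering each rent by at most $11\log_2 n+16$ dollars. The bound depends neither on the number of goods nor on the slopes of the utility functions. An $\varepsilon$-approximate solution with $O(\log n)$ rebates can be found from comparison queries alone, in expected time polynomial in $1/\varepsilon$ and the numbers of agents and goods. For identical goods and quasilinear utilities that may depend on the room, a different argument lowers the bound to $O(\log\log n)$. Whether a constant suffices remains open.

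## 1 Introduction

In rent division, $n$ rooms are assigned to $n$ agents and priced so that nobody prefers another agent's room at its price. Such envy-free solutions exist for very general utilities [1, 22]. Arunachaleswaran, Barman and Rathi [2] argued that algorithms should match this generality. They gave approximation schemes for piecewise-linear utilities, where earlier efficient algorithms had needed quasilinear ones.

That model gives each agent exactly one object, while inheritances and partnerships usually involve many more objects than people. Then the bundles must be chosen too, and the main question is how much money is needed. Halpern and Shah [13] posed this question for quasilinear agents, with each good worth at most a dollar. For additive valuations, Brustle et al. [5] proved that one dollar per agent suffices, which is tight. For monotone valuations they obtained $2(n-1)$ per agent. Kawase et al. [15] reduced this to $n-1$, and Dupré la Tour and Suzuki [11] obtained a subquadratic bound on the total.

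In these works the least subsidy of an agent is the length of a longest path in the envy graph. Without quasilinearity this description fails. An agent's ranking of the bundles changes with her payment, and a cent paid to one agent can force an arbitrarily large payment to another. We know of no earlier bound for such utilities that is independent of the number of goods.

**Our Results and Techniques.** We start from an arbitrary envy-free rent division and add goods to it. Utilities may depend jointly on the room, the bundle and the rent.

- All goods can be allocated without envy using a rebate of $O(\log n)$ per room (Theorem 1). We assume only continuity, monotonicity and the one-dollar normalization.
- The proof is ordinal, and it gives a randomized approximation scheme that only asks agents to compare two offers (Theorem 2).
- For identical goods and quasilinear utilities, $O(\log\log n)$ suffices (Theorem 3).

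For the first two results we discretize money and work with stable matchings. Each room has a cap on its rebate, and a room at its cap trades money for a good. While $n$ or more goods remain, these trades close into a cycle and no cap has to rise. When $k<n$ goods remain, the cycle may need more goods than we have. We show that a usable cycle appears once we raise the caps on an $O(1/k)$ fraction of the rooms per good placed, under any weighting of the rooms. Summing over $k$ gives the logarithm.

For the third result we keep two envy-free assignments, one with too few goods and one with too many. At constant cost we reduce their difference from $K$ to $K^{0.999}$. Either some near-indifference joins distant parts of the cycle on which they differ, and we cut the cycle there, or all interactions are local and one sweep settles almost every room.

These results stop short of a constant bound. We know no lower bound above one dollar per agent in either setting.

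**Further Related Work.** One dollar per agent also suffices for unit demand [21], for dichotomous marginals [3], and for additive goods and chores [20]. Treating discretized money as a stable-matching problem [12] goes back to Crawford and Knoer [9]. Rotations are due to Irving and Leather [14], and Lemma 3(a,b) is the usual decomposition and lattice argument [10, 16], proved here for completeness. Adding goods while rotating bundles recalls Lipton et al. [19]. Lemma 4 is a weighted, colorful relative of the Chvátal–Szemerédi bound [7] for the Caccetta–Häggkvist problem [6]. The doubling of weights follows Clarkson [8] and Brönnimann and Goodrich [4], and the scoring rule in Lemma 10 is in the spirit of region growing [17]. Liu et al. [18] survey fair division with subsidies.

## 2 Notation and Preliminaries

**Problem Instance.** There are $n$ agents, $n$ rooms and $m$ goods. Agent $a$ has utility $v_a(r,S,t)$ for room $r$ together with the bundle $S$ and a *rebate* $t\in\mathbb R$ on the current rent of $r$. We write $S+g$ for $S\cup\{g\}$ and assume the following.

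- **(A1)** $v_a(r,S,\cdot)$ is continuous and nondecreasing.
- **(A2)** $v_a(r,S,t)\le v_a(r,S+g,t)\le v_a(r,S,t+1)$ for every good $g\notin S$.
- **(A3)** The current rents are envy free. That is, we are given a bijection $\pi^0$ from agents to rooms with $v_a(\pi^0(a),\emptyset,0)\ge v_a(r,\emptyset,0)$ for all $a$ and $r$.

If utilities do not depend on the room, then (A3) is automatic. If moreover $v_a(r,S,t)=v_a(S)+t$, we recover the subsidy problem for monotone valuations.

**Envy-Free Solutions.** A *solution* consists of a bijection $\pi$ from agents to rooms, a partition $(B_r)_r$ of all the goods, and rebates $(t_r)_r$. For $\varepsilon\ge0$ it is *$\varepsilon$-envy free* if
$$v_a(\pi(a),B_{\pi(a)},t_{\pi(a)})\ \ge\ v_a(r,B_r,t_r-\varepsilon)\qquad\text{for all }a,r.$$
It is *envy free* if this holds with $\varepsilon=0$.

**Comparison Queries.** A query asks an agent which of two triples $(r,S,t)$ she prefers, or whether she is indifferent.

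## 3 Main Results

**General Utilities:**

**Theorem 1.** *Every instance satisfying (A1)–(A3) has an envy-free solution with $0\le t_r\le 11\log_2n+16$ for all rooms $r$.*

**Theorem 2.** *Given such an instance and $\varepsilon>0$, a Las Vegas algorithm using only comparison queries finds an $\varepsilon$-envy-free solution with all rebates in $[0,O(\log n)]$. Its expected running time is polynomial in $n$, $m$ and $1/\varepsilon$.*

**Identical Goods:**

**Theorem 3.** *If in addition $v_a(r,S,t)=v_a(r,|S|)+t$, then there is an envy-free solution with all rebates in $[0,O(\log\log (n+2))]$.*

Under quasilinear utilities a uniform shift preserves envy freeness. So in Theorem 3 one can also keep the total rent unchanged while moving each rent by $O(\log\log n)$. With $d$ types of goods, applying the theorem once per type gives $O(d\log\log n)$.

Spreading identical goods evenly does not work. Suppose agent $a<n$ is indifferent between the empty rooms $a$ and $a+1$, agent $n$ likes only room $n$, and all other pairs have very low value. Let a good in room $a+1$ be worth $1$ to agent $a$, with all other marginal values zero. Placing one good in every room then forces $t_1-t_n\ge n-1$.

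## 4 Stable States for Discretized Instances

Fix $\varepsilon\le 1/n$ with $1/\varepsilon$ an integer. Put $D=n/\varepsilon$ and label the agents $0,\dots,n-1$. A *contract* is a triple $(r,S,z)$ with *index* $z\in\mathbb Z$. It offers room $r$, bundle $S$ and rebate $\varepsilon\lfloor z/n\rfloor$ to its *addressee*, agent $z\bmod n$.

Agent $a$ ranks the contracts addressed to her by utility. She breaks ties first by a fixed order of the rooms with $\pi^0(a)$ on top, then in favor of larger $2z+D|S|$, and then by a fixed order of the bundles. By (A1) and (A2), this strict order satisfies
$$(r,S,z)\prec(r,S,z+n),\qquad (r,S,z)\prec(r,S+g,z)\prec(r,S,z+D).\tag{1}$$

A *state* $(B,q)$ consists of disjoint bundles $B_r$ and indices $q_r$ that are distinct modulo $n$. Each agent thus *holds* exactly one contract $(r,B_r,q_r)$. A contract is *attractive* if its addressee strictly prefers it to the one she holds. The state is *stable* if no contract $(r,B_r,z)$ with $z<q_r$ is attractive.

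**Lemma 1.** *The state with empty bundles and $q_r=(\pi^0)^{-1}(r)$ is stable. A stable state that allocates all the goods is an $\varepsilon$-envy-free solution.*

*Proof.* In the first state, contracts with smaller indices have rebate at most $0$. They are unattractive by (A1), (A3) and the tie-breaking rule. For the second claim, the contract offering $r$ and $B_r$ to agent $a$ at rebate $t_r-\varepsilon$ has index below $q_r$, so it is unattractive. ∎

Consider a stable state, and let $S$ be $B_r$ or $B_r+g$ for an unallocated good $g$. Write $\nu(r,S)$ for the least $z$ such that $(r,S,z)$ is attractive. Stability and (1) give
$$q_r<\nu(r,B_r)\le q_r+n,\qquad q_r-D<\nu(r,B_r+g)\le q_r.\tag{2}$$
The pair $(r,S)$ *points to* the room held by the addressee of $(r,S,\nu(r,S))$. The pointer of $(r,B_r)$ is the *money pointer* of $r$.

**Lemma 2 (Rotation).** *In a stable state, let $r_1,\dots,r_l$ be distinct rooms such that $(r_i,S_i)$ points to $r_{i+1}$, cyclically, and the added goods are distinct. Replacing the contract of each $r_i$ by $(r_i,S_i,\nu(r_i,S_i))$ gives a stable state.*

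*Proof.* The holder of $r_{i+1}$ moves to $r_i$ and is better off, and no other agent is affected. So unattractive contracts stay unattractive, and stability follows from the minimality of $\nu$. ∎

The next lemma compares stable states with the same bundles, which we identify with their index vectors.

**Lemma 3.** *Let $q$ and $q'$ be stable for the same bundles, and let $U=\{r:q'_r>q_r\}$.*

*(a) The agents who are strictly better off in $q'$ are exactly the holders of $U$, in either state.*

*(b) The componentwise maximum of $q$ and $q'$ is stable.*

*(c) Let $r\in U$. Then in state $q$ we have $\nu(r,B_r)\le q'_r$, and the money pointer of $r$ leads into $U$.*

*Proof.* For $r\in U$, the contract $(r,B_r,q_r)$ is neither held nor attractive in $q'$, so its addressee is strictly better off in $q'$. Conversely, an agent who is strictly better off in $q'$ holds there a contract that is attractive in $q$, so its room lies in $U$. Counting gives (a).

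By (a) and its symmetric version, the maximum gives every agent the better of her two contracts. A contract below the maximum is unattractive in one of the two states, and hence in the maximum. This proves (b).

For (c), the contract $(r,B_r,q'_r)$ is attractive in $q$ by (a), so $\nu(r,B_r)\le q'_r$. The contract with index $\nu(r,B_r)$ is therefore held or unattractive in $q'$. Its addressee is strictly better off in $q'$, and (a) puts her room in $U$. ∎

## 5 Algorithm for General Utilities

We begin with the combinatorial fact that lets us close a cycle with few goods.

**Lemma 4.** *Let the rooms have positive integer weights $w_r$ with total $W$, and let there be $k$ goods. For each room $r$ and good $g$, let $N(r,g)$ be a set of rooms that excludes $r$ and has weight at least $\beta=10W/k$. Then there are a nonempty set $Z$ of rooms and distinct goods $(g_r)_{r\in Z}$ such that every $N(r,g_r)$, $r\in Z$, meets $Z$. They can be found in expected polynomial time.*

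*Proof.* Draw independent exponential variables $T_r$ with rates $w_r/\beta$, and put $M(r,g)=\min_{s\in N(r,g)}T_s$. This variable is exponential with rate at least $1$, so $\mathbb E(M(r,g)+1)^2\le5$.

Let $\mu_r$ be the $(\lfloor k/2\rfloor+1)$-th smallest of the $k$ numbers $M(r,g)$. At least $k/2$ of them are at least $\mu_r$, so $\mathbb E(\mu_r+1)^2\le10$. The variable $T_r$ is independent of $\mu_r$ and has density at most $w_r/\beta$. Hence $X=\sum_r(\mu_r+1-T_r)^+$ satisfies
$$\mathbb EX\le\sum_r\frac{w_r}{\beta}\cdot\frac{\mathbb E(\mu_r+1)^2}{2}\le\frac{5W}{\beta}=\frac k2.$$
By Markov's inequality, $X<\lfloor k/2\rfloor+1$ with probability at least $1/(k+1)$. Assume this event.

Start at the room with the smallest $T_r$. At room $r$, choose an unused good $g$ with $M(r,g)\le\mu_r$ and move to the room attaining $M(r,g)$. After $l$ steps taken from distinct rooms $r_1,\dots,r_l$,
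$$l\le\sum_{i=1}^{l}(T_{r_{i+1}}-T_{r_i}+1)\le X.$$
So at most $\lfloor k/2\rfloor$ goods have been used, and another step is possible. The walk therefore continues until it repeats a room, and we let $Z$ be the resulting cycle.

The walk depends only on the order of the $T_r$. This order is generated by weighted sampling without replacement, and we repeat until the walk succeeds. ∎

Put $L=D+n$. The algorithm keeps *caps* $c_r\ge L$ and a stable state with $0\le q\le c$. In any stable state, a room *overflows* if its index exceeds its cap, and it is *full* if $\nu(r,B_r)>c_r$. By (2), a full room has index above $D$, so
$$\nu(r,B_r+g)>0\quad\text{for every full room }r.\tag{3}$$

Fix the current state, weights $w_r$ with total $W$, and the number $k\ge1$ of unallocated goods. Let $\beta=10W/k$.

For a room $r$ and an unallocated good $g$, the *probe of $(r,g)$* is the following increasing sequence of stable states, starting with the current one. Follow the pointer of $(r,B_r+g)$, then follow money pointers until they close a cycle, rotate this cycle of money pointers, and repeat. A probe never changes the bundles.

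Call a state $y$ *light* if $y\le c+L$ and its overflowing rooms have total weight at most $\beta$. Let $N(r,g)$ be the set of overflowing rooms in the first state of the probe that is not light.

Without quasilinearity, a probe may raise one rebate enormously while hardly moving the others. The next lemma shows that the room with the large rebate is then a good place for $g$.

**Lemma 5.** *If $w(N(r,g))\le\beta$, then $s\in N(s,g)$ for some room $s$.*

*Proof.* By hypothesis, the first state of the probe that is not light has a room $s$ with index above $c_s+L$. By (2), the preceding light state $\hat y$ has $\hat y_s>c_s+D$.

Let $y$ be a state in the probe of $(s,g)$ with $y\le\hat y$ and $y_s\le c_s$. In $y$, the index $z=\nu(s,B_s+g)$ is at most $c_s$. We have $(s,B_s+g,z)\prec(s,B_s,z+D)$, and the latter contract is unattractive in $\hat y$ because $z+D<\hat y_s$. So its addressee is strictly better off in $\hat y$ than in $y$. By Lemma 3(a,c), the next state of the probe is again at most $\hat y$.

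Hence the probe of $(s,g)$ stays below $\hat y$, and so stays light, up to and including the first state in which $s$ overflows. ∎

**Lemma 6.** *We can allocate some number $l\ge1$ of further goods, and find a set $O$ of rooms with $w(O)\le l\beta$, so that the new state $(B',q')$ is stable and*
$$0\le q'_r\le c_r+n+L\cdot\mathbf 1[r\in O]\qquad\text{for all }r.$$

*Proof.* If $s\in N(s,g)$ for some pair, take $Z=\{s\}$ and $g_s=g$. Otherwise Lemmas 5 and 4 supply $Z$ and distinct goods $g_r$. In both cases $N(r,g_r)$ meets $Z$ for each $r\in Z$.

For $r\in Z$, let $y^r$ be the last state in the probe of $(r,g_r)$ in which no room of $Z$ overflows. This state is light. The next rotation makes a room of $Z$ overflow, so the pointer walk from $(r,B_r+g_r)$ in $y^r$ meets a full room of $Z$. Let $\phi(r)$ be the first such room, and let $P_r$ be the walk up to it.

Let $Z'$ be a cycle of $\phi$, put $l=|Z'|$, and let $y=\max_{r\in Z'}y^r$. By Lemma 3(b), $y$ is stable. It satisfies $y\le c+L$. Its set $O$ of overflowing rooms avoids $Z$ and has weight at most $l\beta$.

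We claim that each $P_r$ with $r\in Z'$ is still a pointer walk in $y$. The room $\phi(r)$ is full in $y^r$ and does not overflow in $y$. By Lemma 3(c) it has the same index in both states, and then so does every room that $P_r$ enters. The holders of these rooms keep their contracts, and nobody is worse off in $y$. Thus the values of $\nu$ that define $P_r$ are unchanged, and $\phi(r)$ is still full.

In $y$, each $P_r$ ends at its first full room of $Z$, and all rooms of $Z'$ are full. Two walks entering a common room would therefore have the same end. So the walks form one simple cycle, which we rotate by Lemma 2. This allocates $l$ goods, and (2) and (3) give the bounds on $q'$. ∎

**Algorithm 1.**

1. Start from the state of Lemma 1, with $c_r=L$ and $w_r=2$ for all $r$.
2. While at least $n$ goods are unallocated, pick distinct unallocated goods $g_r$, one per room. Give each full room the pointer of $(r,B_r+g_r)$ and every other room its money pointer. Rotate a cycle.
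3. While some good is unallocated, apply Lemma 6. Add $n$ to every cap. For each $r\in O$, add a further $L$ to $c_r$ and double $w_r$.

*Proof of Theorem 2.* We may decrease $\varepsilon$ to meet the requirements of Section 4. By (2), (3) and Lemma 6, the state is always stable with $0\le q\le c$. The output is $\varepsilon$-envy free by Lemma 1.

Step 3 has fewer than $n$ iterations. One that allocates $l$ of the $k$ remaining goods multiplies $W$ by at most
$$1+\frac{10l}{k}\le\exp\Big(10\sum_{i=k-l+1}^{k}\frac1i\Big).$$
So at the end $W\le 2n(en)^{10}$, which gives $\log_2w_r\le 11\log_2n+16$. Since $c_r\le L\log_2w_r+n^2$, the rebates satisfy
$$0\le t_r\le(1+\varepsilon)(11\log_2n+16)+n\varepsilon.\tag{4}$$

A rotation that allocates no good increases the sum of the indices, and all indices encountered are polynomially bounded. Hence Step 2 and the light part of each probe take polynomially many rotations. By (2), each pointer is found with at most $D$ comparisons. Lemma 4 covers the remaining work. ∎

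*Proof of Theorem 1.* Let $\varepsilon\to0$. Along a subsequence, the bijection and the partition are constant and, by (4), the rebates converge. By continuity the limit is envy free, and it obeys the stated bound. ∎

## 6 Identical Goods under Quasilinear Utilities

An *option* $o$ is a room together with a number of goods, and $v_a(o)$ is its value to agent $a$. We allow counts above $m$, giving further goods zero marginal value. An *assignment* $f$ gives each agent an option and uses each room once. Let $|f|$ be its total number of goods. Write $f\le f'$ if every room has in $f'$ either the same number of goods as in $f$ or one more.

For $u\in\mathbb R^n$ put $t_o(u)=\min_a(u_a-v_a(o))$, and call $o$ *tight* for the agents attaining this minimum. The vector $u$ *supports* $f$ if $f(a)$ is tight for $a$, for every $a$. In that case $f$ is envy free with rebates $t_o(u)$.

A *bracket* is a triple $(f,f',u)$ such that $f\le f'$, $|f|\le m<|f'|$, and $u$ supports both assignments. Its *width* is $|f'|-|f|$. A bracket of width $1$ has $|f|=m$, so our aim is to reduce the width while moving $u$ little.

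### 6.1 Finding Brackets

Given $u$ supporting $f$, a *tight path* is a sequence of agents in which each one's option is tight for the next. If a set of agents is closed under tight paths, then raising $u$ slightly and uniformly on that set preserves support.

**Lemma 7.** *There is a bracket of width at most $n$ in which every option used has rebate in $[0,1]$.*

*Proof.* Start from (A3). Given $f$, raise $u$ to a maximal vector that supports $f$ with rebates at most $1$. Every agent then has a tight path to an agent whose rebate is $1$.

An agent with rebate below $1$ offers her option to the next agent on a shortest such path. An agent with rebate $1$ offers her room with one more good to an agent for whom that option is tight. By (A2), this option has rebate in $[0,1]$.

The offers contain a cycle, and every cycle includes an offer of the second kind. Carrying out the cycle adds between $1$ and $n$ goods and preserves support. Repeat until the total exceeds $m$. ∎

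**Lemma 8.** *Let $f\le f'$ with $|f|\le m<|f'|$ be supported by $u$ and $u'$ respectively, where $u\le u'$. Then there is a bracket $(h,h',u'')$ with $f\le h\le h'\le f'$ and $u\le u''\le u'$.*

*Proof.* Raise $u$ to a maximal vector below $u'$ that supports $f$. Let $S=\{a:u_a<u'_a\}$. If $S$ is empty we are done. Otherwise every agent in $S$ has a tight path leaving $S$. All tightness below refers to $u$.

Let $o(a)$ be the option that $f'$ uses for the room of $f(a)$. Agent $a$ offers $o(a)$ as follows.

- Suppose $o(a)$ is tight for some agent outside $S$. Then $t_{o(a)}(u)=t_{o(a)}(u')$, so its $f'$-holder is outside $S$ and $o(a)$ is tight for her. Offer it to her.
- Otherwise offer it to an agent for whom it is tight, who necessarily lies in $S$. If $o(a)=f(a)$, then $a\in S$, and we choose the next agent on a shortest tight path leaving $S$.

Follow the offers from an agent in $S$ until they close a cycle. Suppose $o(a)=f(a)$ all along this cycle. Its offers then lead out of $S$ and never back, so it lies outside $S$. But only offers of the first kind reach agents outside $S$, and no agent receives two of them. So the walk could not have entered the cycle, a contradiction.

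Carrying out the cycle therefore gives an assignment $h$ supported by $u$, with $f\le h\le f'$ and $|h|>|f|$. If $|h|>m$, return $(f,h,u)$. Otherwise replace $f$ by $h$ and repeat. ∎

### 6.2 Removing Long Links

Fix a bracket $(f,f',u)$ of width $K\ge2$, and put $s(a,o)=u_a-v_a(o)-t_o(u)\ge0$. In this subsection and the next, $u$ and $s$ stay fixed while the two assignments change.

The digraph $\Gamma(f,f')$ has as nodes the agents and the options used by $f$ or $f'$. It has an arc $o\to a$ of length $s(a,o)$ for every option and agent. It also has the *$f$-arcs* $a\to f(a)$ and the *$f'$-arcs* $a\to f'(a)$, where $a\to o$ has length $-s(a,o)$.

A *potential* is a function $\lambda$ on the nodes with $\lambda(y)\le\lambda(x)+\operatorname{len}(x,y)$ on every arc. The arc is *binding* if equality holds. For any potential, $u-\lambda$ (restricted to the agents) supports both assignments.

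Call a pair $f\le f'$ with $|f|\le m<|f'|$ *valid* if it has a potential with values in $[0,2]$. The initial pair is valid, with $\lambda=0$. Potentials are closed under minimum and maximum, so a valid pair has a least and a greatest such potential, denoted $\mathrm{lo}$ and $\mathrm{hi}$.

The two matchings of agents to rooms decompose into alternating cycles. Switching these one at a time, we may assume that $f$ and $f'$ differ on a single cycle. Orient it from each agent to her $f$-room and from each room to its $f'$-holder.

Let $e_1,\dots,e_k$ be the rooms on the cycle that gain a good, in cyclic order, with options $e_i^0$ in $f$ and $e_i^1$ in $f'$. They cut the cycle into $k$ *segments*, where segment $i$ is the path from $o_i:=e_{i-1}^1$ to $e_i^0$. By (A2), for all agents $a,b$ and each such room $e$,
$$s(a,e^1)-s(a,e^0)+s(b,e^0)-s(b,e^1)\le1.\tag{5}$$

A segment can be traversed forward using $f$-arcs and backward using $f'$-arcs, with opposite lengths. Its arcs are therefore binding for every potential. In particular, the *level* $\sigma=2-(\mathrm{hi}-\mathrm{lo})$ is constant on each segment. Initially all levels are $0$.

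Let $d$ denote distance in $\Gamma$. For segments $I,J$ and nodes $x\in I$, $y\in J$, define
$$\alpha(I,J)=\mathrm{lo}(x)+d(x,y)-\mathrm{lo}(y),\qquad \alpha'(I,J)=\mathrm{hi}(x)+d(x,y)-\mathrm{hi}(y),$$
$$\kappa(I,J)=\mathrm{lo}(x)+d(x,y)+2-\mathrm{hi}(y)=\alpha(I,J)+\sigma(J)=\alpha'(I,J)+\sigma(I).$$
These numbers are nonnegative and do not depend on the choice of $x$ and $y$. A *link* is a pair $(I,J)$ of distinct segments with $\kappa(I,J)\le2$ that is joined by a shortest path with no interior node on any segment.

**Lemma 9 (Splitting).** *Let $(I,J)$ be a link and $\kappa=\kappa(I,J)$. There is a valid pair between $f$ and $f'$, differing on a single cycle, whose segments are those strictly between $I$ and $J$ on one side, together with one new segment of level at most $\kappa$. The level of a surviving segment $H$ rises by at most*
$$(\kappa-\kappa(H,J))^++(\kappa-\kappa(I,H))^+.$$

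*Proof.* The path of the link runs from an option $x\in I$ to an agent $y\in J$. Consider the potentials
$$\lambda^-=\max\{\mathrm{lo},\ \mathrm{lo}(x)+d(x,y)-d(\cdot,y)\},\qquad \lambda^+=\min\{\mathrm{hi},\ \mathrm{hi}(y)-d(x,y)+d(x,\cdot)\}.$$
Since $\kappa\le2$, both lie between $\mathrm{lo}$ and $\mathrm{hi}$. Both make the path binding.

The path and the part of the old cycle from $y$ to $x$ form a new cycle. Modify $f$ by giving each agent on it the option that precedes her, and call the result $f''$. Then $f\le f''\le f'$. The assignments $f''$ and $f'$ differ on the rest of the old cycle together with the reversed path. Keep whichever of $(f,f'')$ and $(f'',f')$ brackets $m$.

Each new arc reverses a binding arc, so $\lambda^-$ and $\lambda^+$ are potentials for the new pair. On the new segment, $\lambda^+-\lambda^-=2-\kappa$. On $H$, we have $\lambda^--\mathrm{lo}=(\kappa-\kappa(H,J))^+$ and $\mathrm{hi}-\lambda^+=(\kappa-\kappa(I,H))^+$. ∎

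**Lemma 10.** *Let $\ell=\lceil16\sqrt K\rceil$. Repeated splitting yields a valid pair in which*

*(i) at most $K^{399/400}$ segments have level at least $1$, and*

*(ii) any segments $I,J$ with $\kappa(I,J)\le2$ are at cyclic distance at most $\ell$.*

*Proof.* Put $\Lambda=\frac14\ln K$ and $\theta=\Lambda/100$. Give each segment the weight $e^{\theta\sigma}\ge1$, so that the initial total is at most $K$. Let $\operatorname{span}(I,J)$ be the smaller of the weights of the two cyclic intervals with ends $I$ and $J$, ends included. This function satisfies the triangle inequality. The *score* of a link is
$$\Psi=\frac{\operatorname{span}\cdot e^{-\Lambda\kappa}}{\gamma},\qquad \gamma=\min\{1,\Lambda(\alpha+\alpha')\},$$
with $\Psi=\infty$ if $\gamma=0$. While the maximum score $\Psi^*$ is at least $4$, split a link of maximum score.

We first show that, when $\Psi^*$ is finite,
$$\operatorname{span}(I,J)\le4\Psi^*e^{\Lambda\kappa(I,J)}\qquad\text{whenever }I\ne J\text{ and }\kappa(I,J)\le2.\tag{6}$$
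Cut a shortest path from $I$ to $J$ at the segments it visits. Both $\alpha$ and $\alpha'$ add up over the pieces, and the $i$-th piece has
$$\kappa_i=\kappa(I,J)-\sum_{j<i}\alpha_j-\sum_{j>i}\alpha'_j.$$
So each piece joining distinct segments is a link, with span at most $\Psi^*\gamma_ie^{\Lambda\kappa_i}$. Since $\min\{1,z\}\le2(1-e^{-z})$ for $z\ge0$, telescoping gives
$$\sum_i\min\{1,\Lambda\alpha_i\}\,e^{-\Lambda\sum_{j<i}\alpha_j}\le2.$$
The same holds for $\alpha'$ in the reverse order. Adding the two bounds proves (6).

Next we show that a split never increases the total weight. Let the chosen link $(I,J)$ have span $S$. The segments that disappear have weight at least $S$.

The new segment has weight at most $e^{\theta\kappa}$. If $\gamma=1$, this is at most $S/4$ because $\Psi^*\ge4$. If $\gamma<1$, then $\kappa\le\min\{\sigma(I),\sigma(J)\}+1/\Lambda$, and the weight is at most $e^{0.01}S/2$.

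If $\gamma=0$, no surviving level rises. Otherwise let $\delta_H$ and $\delta'_H$ be the two terms in Lemma 9. By (6), a segment with $\delta_H>z\ge0$ has
$$\operatorname{span}(H,J)\le4\Psi^*e^{\Lambda(\kappa-z)}\le4Se^{-\Lambda z}.$$
Such segments have total weight at most $8Se^{-\Lambda z}$. Hence
$$\sum_He^{\theta\sigma(H)}\big(e^{2\theta\delta_H}-1\big)\le\int_0^\infty2\theta e^{2\theta z}\cdot8Se^{-\Lambda z}\,dz<\frac S6,$$
and likewise for $\delta'_H$. Since $e^{\theta(\delta+\delta')}\le\frac12(e^{2\theta\delta}+e^{2\theta\delta'})$, the survivors gain less than $S/6$ in total. So the total weight does not increase.

The process stops because each split reduces the number of segments. At the end the total weight is at most $K$, which gives (i). Also $\Psi^*<4$, so (6) gives (ii). ∎

### 6.3 The Sweep

**Lemma 11.** *For the pair given by Lemma 10, there is a chain $f=h_0\le h_1\le\dots\le h_T=f'$ in which consecutive members differ by at most $K^{399/400}+3\ell+1$ goods. Each member is supported by $u-\lambda$ for some $\lambda\in[0,2]^n$.*

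*Proof.* We may assume that the number $k$ of segments exceeds $\ell$. To cut the cycle open, replace $\mathrm{hi}$ by the potential
$$\mathrm{hi}'(y)=\min\Big\{\mathrm{hi}(y),\ \min_x\big(\mathrm{lo}(x)+d(x,y)\big)\Big\},$$
where $x$ ranges over segments $1,\dots,\ell$. We have $\mathrm{hi}'\ge\mathrm{lo}$, with equality on those segments. By (ii), $\mathrm{hi}'$ differs from $\mathrm{hi}$ on at most $3\ell$ segments. Call a segment *narrow* if $\mathrm{hi}'-\mathrm{lo}\le1$ on it. At most $K^{399/400}+3\ell$ segments are narrow.

*The procedure.* We keep an index $i$, a subgraph $G$ of $\Gamma$, and values $\lambda$ on a set $X$ of nodes. These values always extend to a potential of $G$ between $\mathrm{lo}$ and $\mathrm{hi}'$. Segments $1,\dots,i-1$ are *unprocessed*. They avoid $X$ and have lost no arcs. Initially $i=k+1$, $G=\Gamma$ and $X=\emptyset$.

An *outgoing conflict* is a path $P$ in $G$ from some $x\in X$ to an unprocessed node $y$ with $\lambda(x)+\operatorname{len}(P)<\mathrm{hi}'(y)$. An *incoming conflict* is a path $P$ from an unprocessed node $y$ to some $x\in X$ with $\lambda(x)-\operatorname{len}(P)>\mathrm{lo}(y)$. In neither case can $y$ lie in segments $1,\dots,\ell$. While $i>1$, take one of the following steps.

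- **Open step**, if there is no conflict. Decrease $i$ by one and add segment $i$ to $X$ with the values $\mathrm{lo}$.
- **Up step**, if there is an outgoing conflict. For $j<i$, let $G_j$ be $G$ without the $f$-arcs of segments $j,\dots,i-1$. Take the least $j$ such that $G_j$ has an outgoing conflict ending at $o_j$. Choose one, $P$, that minimizes $\lambda(x)+\operatorname{len}(P)$ and has only its first node in $X$. Add its nodes to $X$ with the values that make it binding. Set $G=G_j$ and $i=j$.
- **Down step**, if there is an incoming conflict. Proceed symmetrically. Delete $f'$-arcs, take the least $j$ with an incoming conflict starting at $o_j$, and choose $P$ to maximize $\lambda(x)-\operatorname{len}(P)$ with only its last node in $X$.

*The steps are well defined.* Cut an outgoing conflict at its first unprocessed node, say in segment $j$. Since $\mathrm{hi}'$ is a potential, the result is still a conflict. Extending it backward along the segment gives a conflict in $G_j$ ending at $o_j$. So the index $j$ of an up step exists.

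The same argument and the minimality of $j$ show that $G_j$ has no outgoing conflict to a segment below $j$. Hence $P$ avoids those segments, and no outgoing conflict remains after the step, even from the new nodes. The new values agree with the greatest extension of $\lambda$ in $G_j$, so $\lambda$ remains extendable.

Down steps are symmetric: cut at the last unprocessed node, prepend the forward path from $o_j$, and use the least extension. An open step also uses the values of the least extension, and it creates no incoming conflict.

It follows that after any step only the newly added nodes can have conflicts, and these are all of one kind. An up step follows an open or a down step, and its path starts at a node added by that step. A down step follows an up step, and its path ends at a node added by that step.

*Closing paths.* To each up or down step from $i$ to $j$ we attach a binding path $Q$.

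- For an up step, $Q$ starts at $o_i$ and follows the path or segment of the previous step to the start of $P$. It then follows $P$ to the $f'$-holder of $o_j$.
- For a down step, $Q$ follows $P$ from $o_j$. It then follows the path of the previous step to the $f'$-holder of $o_i$.

Each $Q$ uses only nodes added in its own step and the previous one. So the paths of distinct up steps are disjoint, and so are those of distinct down steps. Since $Q$ is binding and $\mathrm{lo}\le\lambda\le\mathrm{hi}$, its end segments have $\kappa\le2$. As $j>\ell$ and $i\le k$, property (ii) gives $i-j\le\ell$.

*The assignments.* At any time, define $F$ as follows. Give the agents in segments processed by up steps their $f'$-options, and all other agents their $f$-options. For each up step from $i$ to $j$, this leaves room $e_{i-1}$ unused and uses room $e_{j-1}$ twice.

Now let every agent on the step's path $Q$ take the option that precedes her. Each of these agents except the last was holding the next option on $Q$. Indeed, $Q$ uses only $f'$-arcs in segments processed by up steps and only $f$-arcs elsewhere. The last agent releases $o_j$. So $F$ is an assignment, and it differs from $f$ in goods exactly at the rooms $e_j,\dots,e_{i-1}$ of the up steps.

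Define $F'$ symmetrically. Use $f$ on segments processed by down steps and $f'$ elsewhere, and shift along the paths of the down steps. It differs from $f'$ in goods exactly at the rooms of the down steps. Any extension of $\lambda$ makes the arc from each option of $F$ or $F'$ to its holder binding. So $u-\lambda$ supports both assignments.

The chain consists of the successive values of $F$, followed by those of $F'$ in reverse order. Consecutive members differ by at most $\ell$ goods, except that the final $F$ and $F'$ differ by the number of open steps.

*Counting open steps.* Consider an open step other than the first. Just before it, $o_i=e^1_{i-1}$ lies in $X$, and some agent $b\in X$ has a binding arc $o_i\to b$. Write $e=e_{i-1}$, and let $a$ be the $f$-holder of $e^0$. Since there is no conflict,
$$\mathrm{hi}'(a)\le\lambda(e^1)+s(a,e^1),\qquad \mathrm{lo}(e^0)\ge\lambda(e^1)+s(b,e^1)-s(b,e^0).$$
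Also $\mathrm{lo}(a)=\mathrm{lo}(e^0)+s(a,e^0)$. By (5), $\mathrm{hi}'(a)-\mathrm{lo}(a)\le1$, so segment $i-1$ is narrow. Hence there are at most $K^{399/400}+3\ell+1$ open steps. ∎

*Proof of Theorem 3.* Take a bracket $(f,f',u)$ of width $K\ge2$. Two consecutive members $h\le h'$ of the chain in Lemma 11 satisfy $|h|\le m<|h'|$. They are supported by vectors $u-\lambda$ and $u-\lambda'+2$, and the first is at most the second. Lemma 8 gives a bracket with vector $u''$ such that $\|u''-u\|_\infty\le2$. Its width is at most $K^{399/400}+3\ell+1$, which is at most $K^{0.999}$ once $K$ exceeds an absolute constant $K_0$.

If $2\le K\le K_0$, pass to a single cycle as in Section 6.2. If two or more segments remain, (5) gives $\kappa\le1$ from a segment to its predecessor, so a link exists. Lemma 9 then reduces the width, again moving $u$ by at most $2$.

Starting from Lemma 7, we reach width $1$ after $R=O(\log\log(n+2))$ rounds. The lower assignment then has exactly $m$ goods and uses only options of the first bracket. Each $t_o$ is $1$-Lipschitz in $\|\cdot\|_\infty$, so its rebates lie in $[-2R,2R+1]$. Adding $2R$ to every rebate completes the proof. ∎
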